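\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Algebraic discrete valuations with prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of Sanyal's theorem on the growth of the ideals of an algebraic discrete valuation.

Let $(R,\mm_R)$ be a regular local ring of dimension two. Let $\nu$ be a valuation of its quotient field which dominates $R$ and is \emph{discrete}, meaning that its value group is $\ZZ$. It is called \emph{algebraic} if its residue field is algebraic over $R/\mm_R$, and \emph{divisorial} otherwise. We study the lengths attached to the ideals $I_n=\{f\in R\mid \nu(f)\geq n\}$.

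For divisorial $\nu$ and excellent equicharacteristic $R$, Cutkosky and Srinivas \cite{CS} proved that $\ell_R(R/I_n)$ differs from a quadratic polynomial by a bounded function. Sanyal \cite{San} treated the algebraic case. He found that $\ell_R(R/I_n)$ is eventually linear if the residue field extension is finite, but that it can be very irregular if the extension is infinite. His main result \cite[Theorem 1.4]{San} is the case $0\leq C\leq \frac12$ of the following theorem.

\begin{Theorem}\label{main}
For every real number $C$ with $0\leq C<1$, there are a regular local ring $R$ of dimension two and an algebraic discrete valuation $\nu$ of its quotient field, dominating $R$, with the following properties.
\begin{enumerate}
\item $\displaystyle\lim_{n\to\infty}\frac{\ell_R(I_n/I_{n+1})}{n}=C$ and $\displaystyle\lim_{n\to\infty}\frac{\ell_R(R/I_n)}{n^2}=\frac C2$.
\item Neither $\ell_R(I_n/I_{n+1})$ nor $\ell_R(R/I_n)$ agrees, for large $n$, with the sum of a quasi-polynomial and a bounded function.
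\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{irrational}
Both limits can be positive transcendental numbers, with \textup{(2)} still holding.
\end{Corollary}

The proof is in Section \ref{mainsection}. It rests on two elementary lemmas and quotes nothing from the literature. As in \cite{San}, the ring can be chosen complete and containing any given field (Remark \ref{complete}).

Sanyal also asked which limits of $\ell_R(R/I_n)/n^2$ occur, and whether $\ell_R(I_n/I_{n+1})/n$ always converges \cite[Questions 1.6 and 1.7]{San}. Convergence of the former sequence is known from work of Musta\c{t}\u{a} \cite{Mus} and Cutkosky \cite{Cut}. Section \ref{generalsection}, which is not needed for Theorem \ref{main}, proves the following.

\begin{Theorem}\label{converse}
If a discrete valuation $\nu$ dominates a regular local ring $R$ of dimension two, then $C=\lim_{n\to\infty}\ell_R(I_n/I_{n+1})/n$ exists. If $\nu$ is algebraic, then $C<1$.
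\end{Theorem}

The second question therefore has a positive answer, and the answer to the first is the interval $[0,\frac12)$.

Related results are known for valuations which need not be discrete. Ein, Lazarsfeld and Smith \cite[Example 3.15]{ELS} obtained irrational volumes by counting monomials in a generating sequence, and Favre and Jonsson \cite{FJ} related the volume of a valuation on $\mathbb{C}[[x,y]]$ to its skewness. The interval $[0,\frac12)$ is also the set of normalized growth rates of value semigroups of rank one valuations in dimension two; see \cite{CDK} and \cite[Corollary 1.3]{CV}. Those rates vanish for discrete valuations.

We end the introduction by comparing our method with that of \cite{San}. There one begins with a field $k=L(\{\sigma_i\})$ and polynomials
$$P_{i+1}=P_i^2-\sigma_ix^{2r_i}.$$
The existence of a valuation with $\nu(P_i)=r_i$, and the fact that monomials in $x$ and the $P_i$ give bases of the spaces $I_n/I_{n+1}$, are drawn from the theory of generating sequences of Cutkosky and Vinh \cite{CV}, which descends from \cite{Mac} and \cite{Spi}. The limit is then computed from a recursion for $\ell_R(I_n/I_{n+1})$, by several inductions.

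We keep Sanyal's polynomials, his basis, and his observation that the gaps between $r_i$ and the sum of the earlier values force (2). Two things are different. First, we fix the valuation at the outset and choose the coefficient field afterwards. We take the order in $x$ on $L(t_0,t_1,\dots)(x)$, declare $P_i$ to be the monomial $t_ix^{r_i}$, and \emph{solve the displayed equation for $\sigma_i$}. No valuation then has to be constructed, and the basis property becomes the linear independence of the squarefree monomials in the $t_i$ over $L(t_0^2,t_1^2,\dots)$. It is classical to describe discrete valuations by orders of power series (see for example \cite{HOV}); the point here is the explicit choice of $k$. Second, we index the products of the $P_i$ by their degree $m$ in $y$. The value of the $m$th product is a weighted sum of the binary digits of $m$, and one comparison of this sum with $m$ gives both limits. Replacing the base $2$ by an integer $q$ leaves the argument unchanged and reaches all $C<1$.

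\section{Notation}

We write $\NN=\{0,1,2,\dots\}$. The valuation ring of $\nu$ is $(V_\nu,\mm_\nu)$, and $\bar f$ is the residue of $f\in V_\nu$. To say that $\nu$ dominates $R$ means that $R\subset V_\nu$ and $\mm_R\subset\mm_\nu$. For discrete $\nu$ this gives $\mm_R^n\subset I_n$, so $R/I_n$ has finite length. We put
$$\alpha(n)=\ell_R(I_n/I_{n+1}),\qquad\text{so that}\qquad \ell_R(R/I_n)=\alpha(0)+\dots+\alpha(n-1).$$
A \emph{quasi-polynomial} is a function on $\NN$ which, for some integer $p\geq1$, is given by a polynomial on each residue class modulo $p$.

\section{Results for arbitrary residue field extensions}\label{generalsection}

Here we prove Theorem \ref{converse}. A reader interested only in Theorem \ref{main} may go directly to Section \ref{mainsection}. The first lemma combines \cite[Lemmas 3.1 and 3.2]{San}.

\begin{Lemma}\label{shift}
Let $\nu$ be a discrete valuation dominating a Noetherian local domain $R$. There is an $n_0\in\NN$ such that $\alpha(n+s)\geq\alpha(n)$ for all $n\geq 0$ and $s\geq n_0$.
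\end{Lemma}

\begin{proof}
The semigroup $\nu(R\setminus\{0\})\subset\NN$ generates the group $\ZZ$, so it contains every sufficiently large integer $s$. Multiplication by an element of value $s$ embeds $I_n/I_{n+1}$ in $I_{n+s}/I_{n+s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Choose regular parameters $x,y$ with $e=\nu(x)\leq\nu(y)$. The image of $I_n$ in the discrete valuation ring $R/xR$ is generated by $y^{d(n)}$, where $d(n)=\ell_R(R/(I_n+xR))$. From $I_mI_n\subset I_{m+n}$ we get $d(m+n)\leq d(m)+d(n)$. Fekete's lemma \cite{Fek} states that, for a nonnegative subadditive sequence, $d(n)/n$ converges to $D=\inf_{n\geq1}d(n)/n$.

Since $(I_{n+e}:x)=I_n$, the sequence
$$0\longrightarrow R/I_n\stackrel{x}{\longrightarrow}R/I_{n+e}\longrightarrow R/(I_{n+e}+xR)\longrightarrow0$$
is exact. Thus $d(n+e)=\alpha(n)+\dots+\alpha(n+e-1)$. Applying Lemma \ref{shift} term by term gives, for $n\geq n_0+e$,
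$$d(n-n_0)\leq e\,\alpha(n)\leq d(n+n_0+e).$$
Hence $\alpha(n)/n$ converges to $C=D/e$.

If $\nu$ is algebraic, the residue of $y/x$ satisfies a monic equation over $R/\mm_R$, of degree $h$ say. Lifting its coefficients gives an element $f=y^h+a_1xy^{h-1}+\dots+a_hx^h$ of $R$ with $\nu(f)>he\geq h$. So $d(h+1)\leq h$, and $C\leq D\leq h/(h+1)<1$.
\end{proof}

\section{Main Results}\label{mainsection}

Fix an integer $q\geq2$ and positive integers $r_0,r_1,\dots$ such that
\begin{equation}\label{growth}
r_{i+1}>qr_i\quad\text{for all } i\geq0.
\end{equation}
Write each $m\in\NN$ in base $q$ as $m=\sum m_iq^i$, with $0\leq m_i<q$, and set
$$w(m)=\sum m_ir_i.$$

\begin{Lemma}\label{construction}
Let $L$ be any field. There are a field $k\supset L$ and an algebraic discrete valuation $\nu$ of the rational function field $k(x,y)$, dominating $R=k[x,y]_{(x,y)}$, such that
\begin{equation}\label{count}
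\alpha(n)=\#\{m\in\NN\mid w(m)\leq n\}\quad\text{for all } n\in\NN.
\end{equation}
\end{Lemma}

\begin{proof}
Let $x,t_0,t_1,\dots$ be indeterminates and $E=L(t_0,t_1,\dots)$. Let $\nu$ be the $x$-adic valuation of $E(x)$, whose residue field is $E$. Define
$$y=t_0x^{r_0},\qquad \sigma_i=t_i^q-t_{i+1}x^{r_{i+1}-qr_i},\qquad k=L(\sigma_0,\sigma_1,\dots)\subset E(x).$$
By \eqref{growth}, $\sigma_i$ lies in $V_\nu$ and has residue $t_i^q$. These residues are algebraically independent over $L$, so every nonzero element of $L[\sigma_0,\sigma_1,\dots]$ is a unit of $V_\nu$. Hence $k\subset V_\nu$, and the residue map takes $k$ isomorphically onto $\bar k=L(t_0^q,t_1^q,\dots)$.

The monomials $T_m=\prod t_i^{m_i}$, for $m\in\NN$, are linearly independent over $\bar k$. To see this, clear denominators in a relation and sort its monomials by their exponents modulo $q$.

In a polynomial ring $k[X,Y]$, put
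$$P_0=Y,\qquad P_{i+1}=P_i^q-\sigma_iX^{qr_i},\qquad Q_m=\prod P_i^{m_i}.$$
As a polynomial in $Y$, $P_i$ is monic of degree $q^i$, so $Q_m$ is monic of degree $m$. The products $X^aQ_m$, with $a,m\in\NN$, are therefore a $k$-basis of $k[X,Y]$. By induction on $i$, the definition of $\sigma_i$ gives
$$P_i(x,y)=t_ix^{r_i},\qquad\text{and so}\qquad Q_m(x,y)=T_mx^{w(m)}.$$

Let $f=\sum c_{a,m}X^aQ_m$ be a nonzero polynomial, with $c_{a,m}\in k$, and let $n$ be the least value of $a+w(m)$ for which $c_{a,m}\neq0$. Then $x^{-n}f(x,y)$ lies in $V_\nu$ and has residue
$$\sum_{a+w(m)=n}\bar c_{a,m}T_m.$$
Each $m$ occurs at most once in this sum, so the sum is nonzero. We have proved that
\begin{equation}\label{value}
\nu(f(x,y))=\min\{a+w(m)\mid c_{a,m}\neq0\}.
\end{equation}

In particular $f(x,y)\neq0$, so $x$ and $y$ are algebraically independent over $k$. Thus $R=k[x,y]_{(x,y)}$ is regular of dimension two. It is dominated by $\nu$, because $k\subset V_\nu$ and $x,y\in\mm_\nu$. Its quotient field contains every $t_i=P_i(x,y)/x^{r_i}$, and so is $E(x)$. The valuation is algebraic because $E$ is algebraic over $\bar k$.

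Finally, $\mm_R^n\subset I_n$ gives $R/I_n=k[x,y]/(I_n\cap k[x,y])$. By \eqref{value}, the elements $x^aQ_m(x,y)$ with $a+w(m)<n$ form a $k$-basis of this quotient. As $R/\mm_R=k$, it follows that $\alpha(n)$ is the number of pairs $(a,m)\in\NN^2$ with $a+w(m)=n$. This is \eqref{count}.
\end{proof}

By \eqref{growth}, the numbers $C_i=q^i/r_i$ decrease to a limit $C\geq0$.

\begin{Lemma}\label{estimate}
The function \eqref{count} satisfies
\begin{equation}\label{bounds}
Cn\leq\alpha(n)\leq C_jn+q^j\quad\text{for all } n,j\in\NN,
\end{equation}
and $\alpha(n)-Cn$ is unbounded.
\end{Lemma}

\begin{proof}
We have $Cr_i\leq q^i$ for all $i$, and $q^i\leq C_jr_i$ for $i\geq j$. The digits $m_0,\dots,m_{j-1}$ contribute at most $q^j-1$ to $m$. Therefore
$$C\,w(m)\leq m\leq C_j\,w(m)+q^j-1.$$
By the second inequality, every $m$ counted by $\alpha(n)$ is at most $C_jn+q^j-1$. By the first, if $C>0$, every $m\leq Cn$ is counted. This proves \eqref{bounds}, whose lower bound is trivial when $C=0$.

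Let $s_i=(q-1)(r_0+\dots+r_{i-1})$. Summing the inequalities $(q-1)r_j\leq r_{j+1}-r_j-1$ over $j<i$ gives $s_i\leq r_i-i$. Every $m<q^i$ has $w(m)\leq s_i$, so
$$\alpha(s_i)-Cs_i\geq (q^i-Cr_i)+Ci.$$
The right side equals $q^i$ if $C=0$, and is at least $Ci$ if $C>0$.
\end{proof}

We can now prove the theorem and corollary stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{irrational}]
If $C=0$, take $q=2$ and $r_i=3^i$. If $0<C<1$, choose $q\geq2$ with $q/C\geq q+2$, and take
$$r_0=1,\qquad r_i=\lfloor q^i/C\rfloor-1\quad(i\geq1).$$
Then $r_1\geq q+1$, and $r_{i+1}\geq q(r_i+1)-1>qr_i$ for $i\geq1$. In both cases \eqref{growth} holds and $C_i\to C$. Let $R$ and $\nu$ be given by Lemma \ref{construction}.

Summing \eqref{bounds} gives
$$C\binom n2\leq\ell_R(R/I_n)\leq C_j\binom n2+q^jn.$$
Divide \eqref{bounds} by $n$ and this inequality by $n^2$. Letting $n\to\infty$ and then $j\to\infty$ proves (1).

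Suppose that $\alpha(n)=A(n)+O(1)$ for a quasi-polynomial $A$. By (1), the quasi-polynomial $A(n)-Cn$ is $o(n)$, so each of its finitely many constituent polynomials is constant. Then $\alpha(n)-Cn$ is bounded, contrary to Lemma \ref{estimate}. If $\ell_R(R/I_n)$ were a quasi-polynomial plus a bounded function for large $n$, the same would be true of its first difference $\alpha(n)$. This proves (2).

For the corollary, take $C\in(0,1)$ transcendental.
\end{proof}

\begin{Remark}\label{complete}
\upshape
The same examples work on $\hat R=k[[x,y]]$. The local inclusion $R\subset E[[x]]$ extends to a homomorphism $\varphi\colon\hat R\to E[[x]]$. The ideal $J_n=\varphi^{-1}(x^nE[[x]])$ contains $\mm_R^n\hat R$ and contracts to $I_n$, so $\hat R/J_n=R/I_n$. A nonzero $g\in\ker\varphi$ would give
$$\ell_R(R/I_n)\leq\ell_{\hat R}\bigl(\hat R/(g\hat R+\mm_R^n\hat R)\bigr)=O(n),$$
whereas $\alpha(n)\to\infty$ by \eqref{count}. So $\varphi$ is injective, and the order in $x$ is an algebraic discrete valuation dominating $\hat R$ with the same length functions. For $0<C\leq\frac12$ one may take $q=2$, and the $P_i$ and $r_i$ are then those of \cite{San}, with the index shifted by one.
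\end{Remark}

\begin{thebibliography}{99}

\bibitem{Cut}
S. D. Cutkosky, ``Multiplicities associated to graded families of ideals'', Algebra Number Theory 7 (2013), 2059--2083.

\bibitem{CDK}
S. D. Cutkosky, K. Dalili, O. Kashcheyeva, ``Growth of rank 1 valuation semigroups'', Comm. Algebra 38 (2010), 2768--2789.

\bibitem{CS}
S. D. Cutkosky, V. Srinivas, ``On a problem of Zariski on dimensions of linear systems'', Ann. of Math. 137 (1993), 531--559.

\bibitem{CV}
S. D. Cutkosky, P. A. Vinh, ``Valuation semigroups of two dimensional local rings'', Proc. London Math. Soc. 108 (2014), 350--384.

\bibitem{ELS}
L. Ein, R. Lazarsfeld, K. E. Smith, ``Uniform approximation of Abhyankar valuation ideals in smooth function fields'', Amer. J. Math. 125 (2003), 409--440.

\bibitem{FJ}
C. Favre, M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{Fek}
M. Fekete, ``\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten'', Math. Z. 17 (1923), 228--249.

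\bibitem{HOV}
F. J. Herrera Govantes, M. A. Olalla Acosta, J. L. Vicente C\'ordoba, ``Rank one discrete valuations of power series fields'', {\tt arXiv:math/0605225} (2006).

\bibitem{Mac}
S. MacLane, ``A construction for absolute values in polynomial rings'', Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem{Mus}
M. Musta\c{t}\u{a}, ``On multiplicities of graded sequences of ideals'', J. Algebra 256 (2002), 229--249.

\bibitem{San}
S. D. Sanyal, ``Irrational behavior of algebraic discrete valuations'', {\tt arXiv:1311.6047} (2013).

\bibitem{Spi}
M. Spivakovsky, ``Valuations in function fields of surfaces'', Amer. J. Math. 112 (1990), 107--156.

\end{thebibliography}
\end{document}
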